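\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}

\begin{document}
\title{Exact centering and extremal process for a branching random walk outside the boundary case, without tail assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a supercritical branching random walk with i.i.d.\ non-lattice displacements and a first order phase transition. Let $\alpha_n$ be the level below which generation $n$ has $n$ particles on average. With no assumption on the shape of the tails, we prove that the system seen from $\alpha_n$ converges to a stationary branching random walk fed by Poisson immigration of intensity exactly $W_\infty e^y\,\d y$. We require an $L\log^2L$ condition on the offspring law, and show that it cannot be weakened in general. For stretched exponential tails, $L\log L$ suffices for every exponent $b\in(0,1)$, and we expand $\alpha_n$ up to $o(1)$; Chen and Hou treated $b<\frac12$. We also obtain the freezing of the Gibbs measures predicted by Barral, Hu and Madaule.
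\end{abstract}

\section{Introduction and main results}

\subsection{Background introduction}

Let $\nu$ be a non-negative random integer with $1<\E\nu<\infty$, and let $Y,Y_1,Y_2,\dots$ be i.i.d.\ real random variables independent of $\nu$. Start with one particle at $0$. From one generation to the next, replace every particle by an independent copy of $\sum_{i\le\nu}\delta_{Y_i}$, shifted to its position. We give the particles of this branching random walk their Ulam--Harris labels. We write $|u|$ for the generation of $u$, $V(u)$ for its position, and $u\ge v$ if $u$ belongs to the subtree of $v$. Let $(\mathcal F_n)$ be the natural filtration, and put
\[
M_n:=\min_{|u|=n}V(u),\qquad \phi(\beta):=\log\E\sum_{|u|=1}e^{-\beta V(u)},
\]
with $\min\emptyset=\infty$. If $\phi$ is finite somewhere on $(0,\infty)$, then $M_n/n\to-\inf_{\beta>0}\phi(\beta)/\beta$ a.s.\ on survival \cite{Biggins,Hammersley,Kingman}. When the infimum is attained, an affine change of the positions places it at $\beta=1$, with $\phi(1)=0$. Two situations can then occur.

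\paragraph{Boundary case.} Here $\phi'(1-)=0$. Under moment conditions, $M_n$ is close to $\frac32\log n$ \cite{AR,HuShi}, and A\"id\'ekon \cite{Aidekon} proved that the difference converges in law. The extremal process was obtained by Madaule \cite{Madaule}, and the low temperature Gibbs measures by Barral, Rhodes and Vargas \cite{BRV}.

\paragraph{Outside the boundary case.} The second situation is a first order phase transition. Our standing assumption is
\begin{equation}\label{H}
\phi(1)=0,\quad m:=-\phi'(1-)\in(0,\infty),\quad \phi=\infty\text{ on }(1,\infty),\quad Y\text{ is non-lattice},
\end{equation}
where non-lattice means that no set $c+c'\Z$ carries the law of $Y$. Define the spine step $X$ by $\bE f(X):=\E\nu\,\E[f(Y)e^{-Y}]$, so that $\bE X=m$. The martingale $W_n:=\sum_{|u|=n}e^{-V(u)}$ has an a.s.\ limit $W_\infty$. This limit is a.s.\ positive on survival if and only if $\E[\nu\log_+\nu]<\infty$; see \cite{Lyons}.

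Barral, Hu and Madaule \cite{BHM} proved convergence in law of the centered minimum when $X$ has a regularly varying density near $-\infty$. Chen and Hou \cite{CH} considered the case where, for some $x_0<0$,
\begin{equation}\label{T}
\bP(X\in\d y)=\ell(y)|y|^ae^{-\lambda|y|^b}\d y\ \text{ on }(-\infty,x_0],\qquad \lim_{y\to-\infty}\ell(y)=\ell_\infty\in(0,\infty),
\end{equation}
with $a\in\R$ and $\lambda>0$. For $b\in(0,\frac12)$, under $L\log L$, they obtained the joint limit of the minimum and the extremal process, centered at $\lambda(mn)^b-a\log n$. They left $b\in[\frac12,1)$ open. In both papers the tail assumption forces an extremal particle to make a single jump of size about $mn$, and the centering is read off from the density of $X$ at $-mn$.

\subsection{Main results}

Our centering is defined by a first moment:
\begin{equation}\label{alpha}
\rho_n(x):=\E\,\#\{|u|=n:V(u)\le x\},\qquad \alpha_n:=\inf\{x:\rho_n(x)\ge n\}.
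\end{equation}
For $n=0$, and for the finitely many $n$ with $(\E\nu)^n\le n$, we set $\alpha_n:=0$.

Let $\mathcal S$ be the class of Borel functions $\R\to[0,\infty]$ which are continuous Lebesgue-a.e.\ and vanish on some half-line $(R,\infty)$. For $d\ge0$ and $f=(f_0,\dots,f_d)\in\mathcal S^{d+1}$, put
\[
F_n(y):=\sum_{i=0}^d\sum_{|u|=n-i}f_i(V(u)+y),
\]
where generations with negative index are empty. Define
\begin{equation}\label{constants}
\mathcal C(f):=\sum_{j\ge0}\int_\R e^y\,\E\big[1-e^{-F_j(y)}\big]\,\d y,\qquad C^*:=\sum_{j\ge0}\E e^{-M_j}.
\end{equation}

\begin{thrm}\label{main}
Assume \eqref{H} and one of the following:
\begin{itemize}
\item[(A)] $\E[\nu(\log_+\nu)^2]<\infty$;
\item[(B)] $\E[\nu\log_+\nu]<\infty$, and \eqref{T} holds for some $b\in(0,1)$.
\end{itemize}
Then $C^*<\infty$. For every $d\ge0$ and $f\in\mathcal S^{d+1}$ we have $\mathcal C(f)<\infty$, and for every bounded $\mathcal F_\infty$-measurable $\xi$,
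\begin{equation}\label{limit}
\lim_{n\to\infty}\E\big[\xi\,e^{-F_n(-\alpha_n)}\big]=\E\big[\xi\,e^{-\mathcal C(f)W_\infty}\big].
\end{equation}
\end{thrm}

The limit has the following description. Given $W_\infty$, let immigrants arrive at each time $k\in\Z$ according to independent Poisson point processes of intensity $W_\infty e^y\,\d y$. Let each immigrant start an independent copy of the branching random walk, and call $\mathcal E^*_k$ the configuration at time $k$. Put $\mathcal E_n:=\sum_{|u|=n}\delta_{V(u)-\alpha_n}$.

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{main},
\[
\lim_{n\to\infty}\P(M_n>\alpha_n+x)=\E\exp\{-C^*e^xW_\infty\},\qquad x\in\R.
\]
Moreover, the finite-dimensional distributions of $(\mathcal E_{n+k})_{k\in\Z}$ converge to those of $(\mathcal E_k^*)_{k\in\Z}$, for the vague topology.
\end{cor}

Next we compute $\alpha_n$ under \eqref{T}. Let $\kappa_1=m,\ \kappa_2=\sigma^2,\ \kappa_3,\dots$ be the cumulants of $X$. Let $N_0$ be the smallest integer with $N_0(1-b)>1$, and put $\Lambda(\theta):=\sum_{j=1}^{N_0}\kappa_j(-\theta)^j/j!$. By the implicit function theorem, the system
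\begin{equation}\label{system}
\theta=btz^{b-1},\qquad z+tz^b=\Lambda(\theta)-(1+\theta)\Lambda'(\theta)
\end{equation}
has a unique analytic solution $(z(t),\theta(t))$ near $t=0$ with $z(0)=m$. Along this solution set
\begin{equation}\label{series}
H(t):=-\Lambda'(\theta)-z=tz^b+\theta\Lambda'(\theta)-\Lambda(\theta)=:\sum_{j\ge1}H_jt^j .
\end{equation}
The first coefficients are $H_1=m^b$ and $H_2=-bm^{2b-1}-\frac12\sigma^2b^2m^{2b-2}$.

\begin{thrm}\label{expansion}
Assume \eqref{H} and \eqref{T} with $b\in(0,1)$. Then
\[
\alpha_n=\sum_{1\le j\le1/(1-b)}H_j\lambda^jn^{1-j(1-b)}-a\log n-\log(\ell_\infty m^a)+o(1).
\]
\end{thrm}

\begin{remark}\rm
For $b<\frac12$ the sum has one term. Taking $d=0$, $\xi=1$ and $f_0=\infty$ on a left half-line, we recover the joint limit in \cite[Theorem 1.1]{CH}. At $b=\frac12$ the constant $-\lambda^2(\frac12+\frac{\sigma^2}{8m})$ appears. For $b>\frac12$, the variable $M_n-\lambda(mn)^b+a\log n$ tends to $-\infty$ in probability on survival.

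The second formula of \cite[Theorem 1.1]{CH}, and the limiting point process as printed there, retain only the families that lie entirely in $[0,\infty)$. That restriction has to be dropped, since the limit law of the minimum charges $(-\infty,0)$.
\end{remark}

For $\beta>1$ and a particle $v$, let
\[
Z_n(v):=\sum_{|u|=n,\,u\ge v}e^{-\beta(V(u)-\alpha_n)},\qquad W_\infty(v):=\lim_{n\to\infty}\sum_{|u|=n,\,u\ge v}e^{-V(u)}.
\]

\begin{thrm}\label{gibbs}
Under the assumptions of Theorem \ref{main}, the constant
\[
c_\beta:=\Gamma(1-1/\beta)\sum_{j\ge0}\E\Big[\Big(\sum_{|u|=j}e^{-\beta V(u)}\Big)^{1/\beta}\Big]
\]
is finite for every $\beta>1$. For all $k\ge0$, all numbers $t_v\ge0$ and all bounded $\mathcal F_\infty$-measurable $\xi$,
\[
\lim_{n\to\infty}\E\Big[\xi\exp\Big\{-\sum_{|v|=k}t_vZ_n(v)\Big\}\Big]
=\E\Big[\xi\exp\Big\{-c_\beta\sum_{|v|=k}t_v^{1/\beta}W_\infty(v)\Big\}\Big].
\]
\end{thrm}

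The limit is a $1/\beta$-stable random measure on the infinite rays, directed by the Mandelbrot measure $W_\infty(\cdot)$. Hence, on survival, the Gibbs weights $Z_n(v)/Z_n(\varnothing)$ converge in law to those of an atomic measure. Its masses are Poisson--Dirichlet$(1/\beta,0)$, and its atoms are sampled independently from $W_\infty(\cdot)/W_\infty$. This is, in our setting, the freezing conjectured in the introduction of \cite{BHM}.

Our last result shows that (A) cannot be weakened if all displacement laws are allowed.

\begin{thrm}\label{sharp}
Suppose that $\E[\nu\log_+\nu]<\infty=\E[\nu(\log_+\nu)^2]$. There is an absolutely continuous law of $Y$ satisfying \eqref{H} for which $M_n-\alpha_n\to\infty$ in probability along a subsequence. In particular, \eqref{limit} fails for this law.
\end{thrm}

\subsection{Proof strategies and discussions}

Under \eqref{H} alone we know neither the number nor the sizes of the large jumps of an extremal particle, and we do not try to locate them. We use instead the invariance of the first moment under cyclic rotation of the steps.

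Call a particle a founder if it lands near $\alpha_n$ after staying above a barrier close to $k\mapsto\alpha_k$. Since $(\alpha_n)$ is subadditive with logarithmic room to spare, most paths ending near $\alpha_n$ have exactly one rotation which is the path of a founder. The intensity of founders is therefore about $\rho_n(\alpha_n+\d y)/n\approx e^y\,\d y$. This gives a lower bound on the left tail of the extremal process. A second rotation argument, applied to the leftmost particle together with the subtrees along its ancestry, gives the matching upper bound. Assumption \eqref{T} serves only to compute $\alpha_n$ and to save one logarithm in the moment condition.

Rotation arguments are classical \cite{Spitzer}, and were applied to branching random walks by McDiarmid \cite{McD} and by Addario-Berry and Reed \cite{AR}. Our factorization of paths is a case of Sch\"utzenberger's bisections of free monoids \cite[Chapter 5]{Lothaire}. Lemma \ref{ratio}(ii) is a ratio limit theorem in the manner of Stone \cite{Stone66}, and Lemma \ref{renewal} uses a standard argument for subexponential sequences, cf.\ \cite{CNW}. Truncating and tilting the small steps, as in Lemma \ref{stretched}, is the usual approach to stretched exponential tails, cf.\ \cite{Nagaev}. The passage from the left tail to the limit law follows \cite{Aidekon,BHM,CH}, and the constant $C^*$ appears in \cite{BHM,CH}. We do not treat dependent displacements among siblings.

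Section \ref{S2} contains the random walk estimates and the proof of Theorem \ref{expansion}. Section \ref{S3} derives Theorems \ref{main} and \ref{gibbs} from Proposition \ref{key}. Theorem \ref{sharp} is proved in Section \ref{S4}, and Proposition \ref{key} in Section \ref{S5}.

Notation convention: $c,C$ denote positive constants which may depend on the reproduction law and change from line to line, and $C_A$ may also depend on $A$. Assumption \eqref{H} is in force except in Section \ref{S4}.

\section{Properties of the random walk $S_n$}\label{S2}

Let $S_n=X_1+\dots+X_n$ be the random walk with step $X$ under $\bP$. Note that $\bE e^X=\E\nu<\infty$, that $X$ and $Y$ are unbounded below, and that
\[
0<\rho_n(x)=\bE[e^{S_n};S_n\le x]\le e^x,\qquad n\ge1.
\]

\begin{lemma}\label{ratio}
Let $x_n=o(n)$.
\begin{itemize}
\item[(i)] $\rho_n(x_n)=e^{o(n)}$. Also, $\alpha_n=o(n)$.
\item[(ii)] For $k\in\Z$, $\rho_{n+k}(x_n+y)/\rho_n(x_n)\to e^y$ locally uniformly in $y$.
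\item[(iii)] For $\eta\in(0,1)$ there is $\delta>0$ such that, for large $n$,
\[
\frac{\rho_n(x_n+y)}{\rho_n(x_n)}\le2e^{y+\eta|y|}\quad(y\in\R),\qquad
\frac{\rho_n(x_n+y)}{\rho_n(x_n)}\ge\frac12e^{y-\eta|y|}\quad(|y|\le\delta n).
\]
\item[(iv)] There is $C$, not depending on $(x_n)$, such that for large $n$, all $0<k<n$ and all $y$,
\[
\rho_k(y)\rho_{n-k}(x_n-y)\le C\,(k\wedge(n-k))^{-1/2}\rho_n(x_n).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Cram\'er's theorem on $\R$ needs no moment assumption \cite[Section 2.2.1]{DZ}. It gives $n^{-1}\log\rho_n(tn)\to\inf_{\beta\ge0}(\phi(\beta)+\beta t)$. By convexity $\phi(\beta)\ge m(1-\beta)$ on $[0,1]$, so the infimum equals $t$ for $t\le m$. Both claims follow because $\rho_n$ is monotone.

(ii) Let $\bP_n$ have density $e^{S_n}1_{\{S_n\le x_n\}}/\rho_n(x_n)$ with respect to $\bP$. This density is at most $e^{o(n)}$, and $X_1,\dots,X_n$ are exchangeable under $\bP_n$. Apply Hoeffding's inequality under $\bP$ to the proportion of steps in a Borel set $B$. For each $\eps>0$ we get
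\[
\sup_B|\bP_n(X_1\in B)-\bP(X\in B)|\le\eps+2e^{o(n)-2\eps^2n}.
\]
So the density $s\mapsto e^s\rho_{n-1}(x_n-s)/\rho_n(x_n)$ of the first law with respect to the second tends to $1$ in probability.

Let $\Sigma$ be the set of $s$ such that the law of $X$ charges both $[s-\eps,s]$ and $[s,s+\eps]$ for all $\eps>0$. It differs from the support by countably many non-atoms, so $\bP(X\in\Sigma)=1$. Since $\rho_{n-1}$ is monotone,
\begin{equation}\label{onestep}
\rho_{n-1}(x_n-s)\sim e^{-s}\rho_n(x_n),\qquad s\in\Sigma .
\end{equation}
Consider the set of $y$ such that $\rho_n(x_n+y)\sim e^y\rho_n(x_n)$ for \emph{every} sequence $x_n=o(n)$. It is a group. It contains $\Sigma-\Sigma$ by \eqref{onestep}, so it is dense. By monotonicity it is all of $\R$, and the convergence is locally uniform. This is the case $k=0$, and \eqref{onestep} gives the other cases.

(iii) Since (ii) holds for all sequences, there is $\delta>0$ such that
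\[
|\log\rho_n(x+y)-\log\rho_n(x)-y|\le\eta/2\qquad\text{for }n\ge1/\delta,\ |x|\le2\delta n,\ |y|\le1.
\]
Iterating proves both bounds for $|y|\le\delta n$. For $|y|>\delta n$, use $\rho_n(x_n+y)\le e^{x_n+y}$ and (i).

(iv) By symmetry assume $k\le n/2$. Call an index $i\le n/2$ active if $|X_i-X_{n+1-i}|\ge1$, and let $p:=\bP(|X_1-X_2|\ge1)>0$. As in (ii), for large $n$, the proportion of active indices is at least $p/2$ with $\bP_n$-probability at least $1-1/n$. Given this proportion, the number $N$ of active $i\le k$ is hypergeometric, with variance at most $k$. Hence $\bP_n(N<pk/4)\le C/k$.

Condition on the unordered pairs $\{X_i,X_{n+1-i}\}$, and on the middle step if $n$ is odd. This fixes $S_n$ and $N$, while the orders within the pairs are independent and uniform. The Littlewood--Offord lemma of Erd\H os \cite{Erdos} says that a uniformly chosen subset sum of $N$ numbers, each at least $1$, falls in a given half-open unit interval with probability at most $N^{-1/2}$. Therefore
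\[
\frac{\rho_k(y)\rho_{n-k}(x_n-y)}{\rho_n(x_n)}=\bP_n\big(y-(x_n-S_n)\le S_k\le y\big)\le\frac Ck+\frac C{\sqrt k}\,\bE_n[1+x_n-S_n].
\]
By (iii) with $\eta=\frac12$, we have $\bE_n[x_n-S_n]\le4$.
\end{proof}

\begin{lemma}\label{centering}
\begin{itemize}
\item[(i)] For $k\in\Z$, $\rho_{n+k}(\alpha_n+y)/n\to e^y$ locally uniformly in $y$. Moreover $\alpha_{n+1}-\alpha_n\to0$.
\item[(ii)] There is $C_0>0$ such that $\alpha_k+\alpha_l-\alpha_{k+l}\ge\frac75\log(k\wedge l)-C_0$ for all $k,l\ge1$.
\item[(iii)] For $\gamma\in[\frac34,1]$ we have $\sum_ke^{-\gamma\alpha_k}<\infty$ and $\sum_{k=K}^{n-K}e^{-\gamma(\alpha_k+\alpha_{n-k}-\alpha_n)}\le CK^{-1/20}$.
\item[(iv)] For some $L>0$, the sequence $g(k):=\min\{mk/2,\ \alpha_k+L\}$ is subadditive.
\end{itemize}
\end{lemma}

\begin{proof}
For large $n$ we have $\rho_n(\alpha_n-\eps)<n\le\rho_n(\alpha_n)$ for all $\eps>0$. So (i) follows from Lemma \ref{ratio}(ii).

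In (ii) we may assume that $k\le l$ and that $n=k+l$ is large. Put $D:=\alpha_k+\alpha_l-\alpha_n$, which is $o(l)$ uniformly in $k\le l$. Lemma \ref{ratio}(iii) with $\eta=\frac1{14}$ and Lemma \ref{ratio}(iv) give
\[
c\,kl\,e^{-D-|D|/14}\le\rho_k(\alpha_k)\rho_l(\alpha_l-D)\le Ck^{-1/2}n .
\]
Thus $D+|D|/14\ge\frac32\log k-C$, which proves (ii). Letting $l\to\infty$ gives $\alpha_k\ge\frac75\log k-C_0$. Now (iii) follows from $\frac34\cdot\frac75=\frac{21}{20}$.

For (iv), choose $k_0$ with $\alpha_{k+1}-\alpha_k\le m/2$ for $k\ge k_0$. Then choose $L\ge C_0$ with $\alpha_k+L>mk/2$ for $k<k_0$. If $g(k)$ and $g(l)$ are given by the same branch of the minimum, then $g(k+l)\le g(k)+g(l)$ is clear or follows from (ii). If $g(k)=\alpha_k+L$ and $g(l)=ml/2$, then $k\ge k_0$, so $\alpha_{k+l}+L\le g(k)+g(l)$.
\end{proof}

We fix this $L$. Note that $g(0)=0$ and that $g(k)=\alpha_k+L$ for large $k$.

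\paragraph{Words and rotations.}
The \emph{letter} of a particle other than the root consists of its displacement, its rank among its siblings, and the displacements and marked subtrees of those siblings. The \emph{word} $\omega(u)=\omega_1\cdots\omega_n$ of a particle of generation $n$ lists the letters along its ancestral line. Let $\mu$ be the intensity measure of the letters of generation $1$, and let $\mu_n:=\mu^{\otimes n}$. These are finite measures, and the branching property gives
\[
\E\sum_{|u|=n}\Phi(\omega(u))=\int\Phi\,\d\mu_n\qquad\text{for measurable }\Phi\ge0 .
\]
We also write $S_k$ for the sum of the first $k$ displacements of a word, so that $\mu_n(S_n\le x)=\rho_n(x)$. Let $\Q$ be the law of an infinite word with i.i.d.\ letters of law $e^{-S_1}\mu$. This is the spinal measure of \cite{Lyons}, and under it $(S_k)$ is the random walk above.

Under $\Q$, and under $\mu_n$ after normalization, the sibling data are independent of $(S_k)$. Each letter has $\hat\nu-1$ siblings, where $\hat\nu$ has the size-biased law of $\nu$. They carry independent copies of $Y$ and of the branching random walk.

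The $n$ \emph{rotations} of $\omega$ are the words $\omega_{i+1}\cdots\omega_n\omega_1\cdots\omega_i$, $0\le i<n$. Let $N_{\mathcal A}(\omega)$ be the number of $i$ for which this word lies in $\mathcal A$. Rotations preserve $\mu_n$ and $S_n$, so
\begin{equation}\label{rot}
\mu_n(\mathcal A,\ S_n\in B)=\frac1n\int_{\{S_n\in B\}}N_{\mathcal A}\,\d\mu_n .
\end{equation}

A measurable family $\mathcal I$ of non-empty words is \emph{splitting} if $vw\in\mathcal I$ implies $v\in\mathcal I$ or $w\in\mathcal I$. A word of $\mathcal I$ is \emph{prime} if none of its proper prefixes is in $\mathcal I$. Let $\mathcal I^*$ be the set of concatenations of primes, including the empty word. The factorization into primes is unique, and $P(\omega)$ denotes the number of factors. If all non-empty suffixes of $\omega$ are in $\mathcal I$, then $\omega\in\mathcal I^*$, as one sees by repeatedly removing the shortest prefix in $\mathcal I$.

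For non-empty $v$ and $w$, the words $vw$ and $wv$ cannot both be prime, since then neither $v$ nor $w$ would be in $\mathcal I$. So \eqref{rot} gives
\begin{equation}\label{prime}
\mu_n(\omega\text{ prime},\ S_n\le x)\le\rho_n(x)/n .
\end{equation}

\begin{lemma}\label{renewal}
Let $\mathcal I$ be splitting. Assume that $\sup_n\mu_n(\omega\text{ prime})<\infty$ and that $q:=\Q(\text{some prefix is in }\mathcal I)<1$. Then $\sum_{n\ge0}\int_{\mathcal I^*}e^{-S_n}\d\mu_n<\infty$. Moreover there are $\gamma\in[\frac34,1)$, $r>1$ and $C$ such that, for all $n,K\ge1$ and $x\in\R$,
\begin{gather}
U_n:=\int_{\mathcal I^*}r^Pe^{-\gamma S_n}\,\d\mu_n\le Ce^{-\gamma\alpha_n},\label{U}\\
\mu_n\big(S_n\le\alpha_n+x,\ \omega=vw\text{ for some }v,w\in\mathcal I^*\text{ of lengths}\ge K\big)\le Ce^{\gamma x}K^{-1/20}.\label{two}
\end{gather}
\end{lemma}

\begin{proof}
Let $\chi_n(\gamma)$ be the $\mu_n$-integral of $e^{-\gamma S_n}$ over the primes. Then $\sum_n\chi_n(1)=q$, so the first sum in the lemma equals $1/(1-q)$.

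Let $\eta\in(0,1)$. By the assumption, \eqref{prime} and Lemma \ref{ratio}(iii), the primes with $S_n\le\alpha_n+y$ have mass at most $C_\eta\min\{1,e^{(1-\eta)y}\}$. Integrating in $y$ gives $\chi_n(\gamma)\le C_\gamma e^{-\gamma\alpha_n}$ for each $\gamma\in(0,1)$. In particular $\sum_n\chi_n(\frac34)<\infty$. By dominated convergence as $\gamma\uparrow1$, we can fix $\gamma\in[\frac34,1)$ and $r>1$ with $q':=r\sum_n\chi_n(\gamma)<1$.

Now $U_0=1$ and $U_n=r\sum_{k=1}^n\chi_k(\gamma)U_{n-k}$. Put $B_n:=\max_{k\le n}e^{\gamma\alpha_k}U_k$. Split the sum into $k<K$, $K\le k\le n-K$ and $k>n-K$. For fixed $K$ and $n\to\infty$, Lemma \ref{centering}(i) and (iii) give
\[
e^{\gamma\alpha_n}U_n\le\big(q'+o(1)+CK^{-1/20}\big)B_{n-1}+C_K .
\]
If $K$ is large, the coefficient of $B_{n-1}$ is eventually at most $(1+q')/2$. So $(B_n)$ is bounded, which is \eqref{U}. The left side of \eqref{two} is at most $e^{\gamma(\alpha_n+x)}\sum_{k=K}^{n-K}U_kU_{n-k}$, and Lemma \ref{centering}(iii) applies again.
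\end{proof}

Call a word of length $n\ge1$ \emph{low} if $S_n<g(n)$, and let $\mathcal D$ be the family of low words. It is splitting because $g$ is subadditive. Its primes have bounded mass, by \eqref{prime} and Lemma \ref{centering}(i). Finally,
\begin{equation}\label{drift}
\bP(S_k\ge mk/2\text{ for all }k)>0,
\end{equation}
because $S_k-mk/2$ has positive drift. So Lemma \ref{renewal} applies to $\mathcal D$.

\begin{lemma}\label{cyclic}
Every low word has a rotation in $\mathcal D^*$. A word of $\mathcal D^*$ with $P$ prime factors has at most $P$ rotations in $\mathcal D^*$.
\end{lemma}

\begin{proof}
Extend the word, of length $n$, periodically to $\Z$. Let $\tau(i)$ be the least $j>i$ such that $\omega_{i+1}\cdots\omega_j$ is low. The rotation by $i$ is in $\mathcal D^*$ exactly when the forward $\tau$-orbit of $i$ contains $i+n$. The splitting property gives
\begin{equation}\label{nested}
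i<j<\tau(i)<\infty\quad\Longrightarrow\quad\tau(j)\le\tau(i).
\end{equation}

If the word is low, then $\tau(i)\le i+n$ for all $i$. Choose $i$ maximizing $\tau(i)-i$. By \eqref{nested} and maximality, no $j<i$ has $\tau(j)>i$. By periodicity no orbit jumps over $i+n$, so the orbit of $i$ contains $i+n$.

Now let $\omega\in\mathcal D^*$ have cut points $0=i_0<\dots<i_P=n$, and let $i_p<j<i_{p+1}$. By \eqref{nested}, the orbit of $j$ reaches $i_{p+1}$. From then on it visits only cut points modulo $n$, so it misses $j+n$.
\end{proof}

For $A\ge1$, let $\mathcal B_n(A)$ be the set of words of length $n$ with $S_k\ge g(k)-A$ for $0\le k<n$. The following ballot theorem determines the immigration rate.

\begin{lemma}\label{ballot}
There is a function $\eps(A)$, tending to $0$ as $A\to\infty$, such that the following holds for all $x<-2A$.
\begin{itemize}
\item[(i)] For large $n$ and all Borel $B\subset(-\infty,\alpha_n+x]$, $\ \mu_n(\mathcal B_n(A),S_n\in B)\le\frac1n\mu_n(S_n\in B)$.
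\item[(ii)] $\liminf_n\mu_n(\mathcal B_n(A),\ S_n\le\alpha_n+x)\ge(1-\eps(A))e^x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If two rotations $vw$ and $wv$ are in $\mathcal B_n(A)$, then $S_n\ge g(|v|)+g(|w|)-2A\ge g(n)-2A>\alpha_n+x$. Now apply \eqref{rot}.

(ii) Let $\mathcal N$ be the set of words with $S_n\le\alpha_n+x$ and no rotation in $\mathcal B_n(A)$. By \eqref{rot} it suffices to show that $\limsup_n\mu_n(\mathcal N)/n\le\eps(A)e^x$. Fix $K$, and let $n\ge3K$ be large. By Lemma \ref{cyclic}, every word of $\mathcal N$ has a rotation $vw\in\mathcal D^*$ whose last prime factor $w$ is a longest one. Put $j:=|v|$.

Suppose $j\ge K$. Then $vw$ has a cut point in $[K,n-K]$: take $j$ if $|w|\ge K$, and take the first cut point $\ge K$ otherwise. So $vw$ belongs to the set in \eqref{two}.

Suppose $j<K$. Let $\mathcal V_j$ be the set of words of $\mathcal D^*$ of length $j$ with $S_k<g(k)-A$ for some $k\le j$. Then $v\in\mathcal V_j$. Indeed, otherwise the primality of $w$ would give $S_k\ge g(j)-A+g(k-j)\ge g(k)-A$ for $j<k<n$, and $vw$ would be in $\mathcal B_n(A)$.

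By \eqref{rot}, \eqref{prime} and \eqref{two},
\[
\frac{\mu_n(\mathcal N)}n\le Ce^{\gamma x}K^{-1/20}+\sum_{j<K}\int_{\mathcal V_j}\min\Big\{C,\frac{\rho_{n-j}(\alpha_n+x-S_j)}{n-j}\Big\}\,\d\mu_j .
\]
Let $n\to\infty$, using bounded convergence, and then let $K\to\infty$. We obtain the claim with $\eps(A):=\sum_j\int_{\mathcal V_j}e^{-S_j}\d\mu_j$. This tends to $0$ by the first assertion of Lemma \ref{renewal} and dominated convergence.
\end{proof}

We next bound the time that such a path spends near the barrier. Put
\[
G_{n,k}:=S_k+\alpha_{n-k}-\alpha_n .
\]
By Lemma \ref{centering}(ii), $G_{n,k}\ge S_k-\alpha_k-C_0$. In particular $G_{n,k}\ge-C_A$ on $\mathcal B_n(A)$ for $0\le k<n$.

\begin{lemma}\label{green}
For $A\ge1$ there is $C_A$ such that, for every $x<-2A$, all $n\ge n_0(A,x)$ and all $h\ge1+|x|$,
\[
\int_{\mathcal B_n(A)\cap\{S_n\le\alpha_n+x\}}\#\{0\le k<n:G_{n,k}\le h\}\,\d\mu_n\le C_Ae^xh^2 .
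\]
\end{lemma}

\begin{proof}
Put $A':=A+\sup_k|g(k)-\alpha_k|$. We first show that, for $k\ge1$, $R\ge1$ and $|y-\alpha_k|\le R$,
\begin{align}
\mu_k(S_i\ge\alpha_i-A'\text{ for all }i\le k,\ S_k\le y)&\le C_AR\,\rho_k(y)/k,\label{prefix}\\
\mu_k(\mathcal D^*,\ S_k\le y)&\le CR\,\rho_k(y)/k.\label{suffix}
\end{align}

Choose $K$ such that $\alpha_i+\alpha_j-\alpha_{i+j}\ge A'+1$ for $i,j\ge K$. Suppose that $N\ge1$ rotations of a word belong to the set in \eqref{prefix}. Greedily select $p\ge N/(2K)$ of their starting points, at mutual cyclic distances at least $K$. They cut the word into arcs of lengths $k_1,\dots,k_p$, so
\[
\alpha_k+R\ge S_k\ge\sum_{i=1}^p(\alpha_{k_i}-A')\ge\alpha_k+(p-1)(A'+1)-pA'.
\]
Hence $p\le R+A'+1$, and \eqref{prefix} follows from \eqref{rot}.

Take $\delta$ from Lemma \ref{ratio}(iii) with $\eta=\frac12$. The bound \eqref{suffix} is trivial if $k$ is bounded or $R>\delta k$. Otherwise $\rho_k(y)/k\ge\frac12e^{-2R}$. For an integer $p\ge1$, use Lemma \ref{cyclic} and \eqref{rot} on $\{P\le p\}$, and use \eqref{U} on $\{P>p\}$. This gives
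\[
\mu_k(\mathcal D^*,S_k\le y)\le p\,\rho_k(y)/k+Cr^{-p}e^R .
\]
The choice $p=\lceil3R/\log r\rceil$ proves \eqref{suffix}.

Now let $I_k:=\mu_n(\mathcal B_n(A),\ S_n\le\alpha_n+x,\ G_{n,k}\le h)$, with $0<k<n$. For a word in this set and $0\le i<n$,
\[
S_n-S_i<g(n)-2A-g(i)+A\le g(n-i).
\]
So all its suffixes are low, and $\omega_{k+1}\cdots\omega_n\in\mathcal D^*$. The integer $t:=\lceil S_k\rceil$ satisfies
\[
\alpha_k-A'\le t\le\alpha_n-\alpha_{n-k}+h+1\le\alpha_k+C_0+h+1 .
\]
There are at most $C_Ah$ such $t$. For each of them, both $|t-\alpha_k|$ and $|(\alpha_n+x+1-t)-\alpha_{n-k}|$ are at most $C_Ah$. By \eqref{prefix}, \eqref{suffix} and Lemma \ref{ratio}(iv),
\[
I_k\le C_Ah^2\sum_t\frac{\rho_k(t)\rho_{n-k}(\alpha_n+x+1-t)}{k(n-k)}\le C_Ae^xh^3(k\wedge(n-k))^{-3/2}.
\]
Also $I_k\le2e^x$ for all $0\le k<n$, by Lemma \ref{ballot}(i). Sum over $k$, using the last bound when $k\wedge(n-k)\le h^2$.
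\end{proof}

In the rest of this section we assume \eqref{T}. Let $\mathcal B'_n(A)\subset\mathcal B_n(A)$ be the set of words with $S_k\ge mk/2-A$ for $0\le k<n$.

\begin{lemma}\label{stretched}
Assume \eqref{T} with $b\in(0,1)$. Let $t_n:=\lambda n^{b-1}$ and $x_n=nH(t_n)+O(\log n)$. Then
\begin{equation}\label{local}
\rho_n(x_n)\sim n\,\ell_\infty(mn)^ae^{x_n-nH(t_n)} .
\end{equation}
Moreover, with $C$ not depending on $A$ or $(x_n)$,
\begin{equation}\label{linear}
\liminf_{n\to\infty}\frac n{\rho_n(x_n)}\,\mu_n(\mathcal B'_n(A),\ S_n\le x_n)\ge1-\frac CA .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: truncated transforms.} Fix $c>0$ and $0<\vartheta<\lambda c^{b-1}$, and put
\[
\Lambda_n(u):=\log\bE[e^{-uX};X>-cn],\qquad|u|\le\vartheta n^{b-1}.
\]
For large $n$, we have $|uy|\le\vartheta c^{1-b}|y|^b$ if $-cn<y\le0$, and $|uy|\le y/2$ if $y>0$. Recall that $\vartheta c^{1-b}<\lambda$ and $\bE e^X<\infty$. It follows that each derivative of $\Lambda_n$ is bounded, uniformly in $u$ and in large $n$. At $0$, the $j$th derivative differs from $(-1)^j\kappa_j$ by less than any power of $1/n$, and $\Lambda_n(0)$ is equally small. As $N_0(1-b)>1$, Taylor's formula gives, uniformly in $u$,
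\begin{equation}\label{taylor}
\Lambda_n(u)=\Lambda(u)+o(1/n),\qquad\Lambda_n'(u)=\Lambda'(u)+o(1/n),\qquad\Lambda_n''(u)=O(1).
\end{equation}

\textbf{Step 2: one large jump.} Fix $\eps\in(0,m/8)$. Call a quantity negligible if it is $O(e^{-(1+\delta)\lambda(mn)^b})$ for some $\delta>0$. Apply Step 1 with $c=m-\eps$, $\vartheta\in(\lambda m^{b-1},\lambda c^{b-1})$ and $u=\vartheta n^{b-1}$. Then
\[
\bP\big(S_n\le x_n,\ \min_{i\le n}X_i>-(m-\eps)n\big)\le e^{ux_n+n\Lambda_n(u)}=e^{-(\vartheta m+o(1))n^b},
\]
which is negligible. By \eqref{T}, the probability that some step is below $-(m+\eps)n$ is negligible. So is the probability that two steps are at most $-mn/2$, because $2^{1-b}>1$.

In $e^{-x_n}\rho_n(x_n)=\bE[e^{S_n-x_n};S_n\le x_n]$, the event $\{S_n<x_n-\eps n\}$ contributes at most $e^{-\eps n}$. Put
\[
s:=S_{n-1}-x_n,\qquad E_n:=\Big\{\min_{i<n}X_i>-mn/2,\ |s-mn|\le2\eps n\Big\}.
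\]
On $E_n\cap\{S_n\le x_n\}$ we have $X_n<-mn/2$. So the $n$ rotations of this event are disjoint, and they cover $\{S_n\le x_n\}$ up to the events just discarded. Hence
\begin{equation}\label{onejump}
e^{-x_n}\rho_n(x_n)=n\,\bE[p(s);E_n]+\text{negligible},\qquad p(y):=\bE[e^{X+y};X\le-y].
\end{equation}
By \eqref{T} and dominated convergence, $p(y)\sim\ell_\infty y^ae^{-\lambda y^b}$ as $y\to\infty$.

\textbf{Step 3: tilting.} Now apply Step 1 with $c=m/2$ and $\vartheta=\lambda m^{b-1}$. Put $\zeta:=nz(t_n)\sim mn$ and $\theta:=\theta(t_n)=\lambda b\zeta^{b-1}\sim b\vartheta n^{b-1}$. Under $\widetilde\bP$, let $X_1,\dots,X_{n-1}$ be i.i.d.\ with law
\[
e^{-\theta y-\Lambda_n(\theta)}1_{\{y>-mn/2\}}\bP(X\in\d y).
\]
By \eqref{series}, $x_n+\zeta=-n\Lambda'(\theta)+O(\log n)$. Together with \eqref{taylor}, this gives $\widetilde\bE s=\zeta+O(\log n)$ and
\[
(n-1)\Lambda_n(\theta)+\theta(x_n+\zeta)-\lambda\zeta^b=-nH(t_n)+o(1).
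\]
Therefore, uniformly over events $E\in\sigma(X_1,\dots,X_{n-1})$,
\begin{equation}\label{tilt}
\bE[p(s);E_n\cap E]=(1+o(1))\,\ell_\infty(mn)^ae^{-nH(t_n)}\,\widetilde\bE[D_n;E],
\end{equation}
where $D_n:=(s/(mn))^ae^{\Delta}1_{E_n}$ and $\Delta:=\theta(s-\zeta)-\lambda(s^b-\zeta^b)$.

On $E_n$ we have $0\le\Delta\le C_1n^{b-2}(s-\zeta)^2$, with $C_1$ independent of $\eps$. The variance of $s$ under $\widetilde\bP$ is $O(n)$, so $D_n\to1$ in probability.

To obtain convergence in $L^1$, put $c_1:=(1-b)\vartheta/2$. By \eqref{taylor}, $\widetilde\bE e^{\pm u(s-\zeta)}\le2e^{Cnu^2}$ for $0\le u\le c_1n^{b-1}$ and large $n$. For $0\le w\le3\eps n$, take $u=c_1n^{b-2}w/(3\eps)$. Since $nu=o(w)$, we get for large $n$
\[
\widetilde\bP(|s-\zeta|\ge w)\le4\exp\{-c_1n^{b-2}w^2/(6\eps)\}.
\]
Also $|s-\zeta|\le3\eps n$ on $E_n$. So $D_n$ is bounded in $L^2$ once $\eps$ is chosen with $c_1/(6\eps)>2C_1$, and then $D_n\to1$ in $L^1$. As $nH(t_n)\sim\lambda(mn)^b$, \eqref{local} follows from \eqref{onejump} and \eqref{tilt}.

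Finally, let $E:=\{S_k\ge mk/2-A\text{ for all }k<n\}$. For large $n$ the tilted steps have mean at least $3m/4$ and bounded variance. Kolmogorov's inequality on dyadic blocks gives
\[
\widetilde\bP(E^c)\le C\sum_{i\ge1}2^i(A+m2^{i-3})^{-2}\le C/A .
\]
Since $\mu_n(\mathcal B_n'(A),S_n\le x_n)\ge e^{x_n}\bE[p(s);E_n\cap E]$, \eqref{linear} follows from \eqref{tilt} and \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Take $x_n=nH(t_n)-\log(\ell_\infty(mn)^a)+y$ in \eqref{local}. Then $\rho_n(x_n)/n\to e^y$ for every $y$, so $\alpha_n=nH(t_n)-\log(\ell_\infty(mn)^a)+o(1)$. The terms of $nH(t_n)$ with $j(1-b)>1$ add up to $o(1)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{gibbs}}\label{S3}

We start with an upper bound which needs neither (A) nor (B).

\begin{prop}\label{upper}
We have $C^*<\infty$. There are $\gamma\in[\frac34,1)$ and $C$ such that $\E e^{-\gamma M_n}\le Ce^{-\gamma\alpha_n}$ for all $n\ge0$. For every $x\in\R$,
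\begin{equation}\label{uppertail}
\limsup_{n\to\infty}\P(M_n\le\alpha_n+x)\le C^*e^x .
\end{equation}
\end{prop}

\begin{proof}
The \emph{leader} of a non-empty generation $n$ is the lexicographically first particle at position $M_n$. Whether $u$ is a leader can be read from $\omega(u)$. Let $\mathcal M$ be the family of non-empty words of leaders, so that $\mu_n(\mathcal M,S_n\in B)=\P(M_n\in B)$ for $B\subset\R$. A leader is also the leader within the subtree of each of its ancestors. So every non-empty suffix of a word of $\mathcal M$ is in $\mathcal M$. Hence $\mathcal M$ is splitting and $\mathcal M\subset\mathcal M^*$. Its primes of any given length have mass at most $1$.

Recall that $M_k/k\to0$ on survival and that $Y$ is unbounded below. So, with positive $\Q$-probability, the first letter contains a sibling whose family has a member strictly below $mk/2$ in every generation $k\ge1$. This event is independent of the one in \eqref{drift}. When both occur, no prefix is in $\mathcal M$. Thus Lemma \ref{renewal} applies to $\mathcal M$, and it gives the first two assertions.

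Call a word of $\mathcal M$ of length $l$ \emph{fresh} if it has no prefix in $\mathcal M$ with length in $[l/2,l)$. If two rotations $vw$ and $wv$ are in $\mathcal M$, then so are $v$ and $w$. The longer of these is a forbidden prefix of one of the two rotations. So at most one rotation of a word is fresh, and \eqref{rot} gives
\[
\mu_l(\omega\text{ fresh},\ S_l\le y)\le1\wedge\frac{\rho_l(y)}l .
\]

Let $n\ge3K$, and let $\omega\in\mathcal M$ have length $n$. Write $\omega=vw$, where $v$ is the shortest prefix in $\mathcal M$ of length at least $K$. The word $w$ is empty or in $\mathcal M$. If $|w|\ge K$, we can use \eqref{two}. If $|w|=j<K$, then $|v|/2\ge K$, so $v$ is fresh. Therefore
\[
\P(M_n\le\alpha_n+x)\le Ce^{\gamma x}K^{-1/20}+\sum_{j<K}\E\Big[1\wedge\frac{\rho_{n-j}(\alpha_n+x-M_j)}{n-j}\Big].
\]
Let $n\to\infty$ and then $K\to\infty$ to get \eqref{uppertail}.
\end{proof}

The next proposition gives the exact left tail. It is proved in Section \ref{S5}.

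\begin{prop}\label{key}
Assume (A) or (B), and let $f\in\mathcal S^{d+1}$. Then $\mathcal C(f)<\infty$. For each $\eps>0$ there is $x_\eps$ such that, for every real sequence $x_n\to x\in(-\infty,x_\eps]$,
\[
\limsup_{n\to\infty}\Big|\E\big[1-e^{-F_n(-\alpha_n-x_n)}\big]-\mathcal C(f)e^x\Big|\le\eps e^x .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\psi_n(y):=\E[1-e^{-F_n(y)}]$. For $n\ge k+d$, the branching property gives
\[
\E\big[e^{-F_n(-\alpha_n)}\,\big|\,\mathcal F_k\big]=\prod_{|v|=k}\big(1-\psi_{n-k}(V(v)-\alpha_n)\big).
\]
Since $C^*<\infty$, we have $M_k\to\infty$ a.s. For fixed $k$ the product is finite and $\alpha_n-\alpha_{n-k}\to0$. On $\{M_k\ge-x_\eps\}$, Proposition \ref{key} shows that all limit points of $\psi_{n-k}(V(v)-\alpha_n)$ are within $\eps e^{-V(v)}$ of $\mathcal C(f)e^{-V(v)}$. As $W_k\to W_\infty$ and $\max_{|v|=k}e^{-V(v)}\to0$, it follows that
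\[
\lim_{k\to\infty}\limsup_{n\to\infty}\Big|\E\big[e^{-F_n(-\alpha_n)}\,\big|\,\mathcal F_k\big]-e^{-\mathcal C(f)W_\infty}\Big|=0\qquad\text{a.s.}
\]
By bounded convergence, \eqref{limit} holds when $\xi$ is $\mathcal F_i$-measurable for some $i$. The general case follows by approximating $\xi$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $d=0$ and $f_0=\infty\cdot1_{(-\infty,x]}$, we have $\mathcal C(f)=C^*e^x$. This gives the first claim. Given $W_\infty$, the number of immigrant families that meet $(-\infty,x]$ at a given time is Poisson with mean $C^*e^xW_\infty$. So each $\mathcal E_k^*$ is locally finite. By the exponential formula for Poisson processes, $\E e^{-\mathcal C(f)W_\infty}$ is the joint Laplace functional of $(\mathcal E_0^*,\dots,\mathcal E^*_{-d})$. We conclude by \eqref{limit}, stationarity, and $\alpha_{n-i}-\alpha_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gibbs}]
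We first show that particles far above $\alpha_n$ are negligible. Choose $\eta\in(0,1)$ with $1+\eta<\beta(1-\eta)$. Since $\phi(1+\eta/2)=\infty$, there is $s>0$ with $\P(M_1\le-s)\ge e^{-(1+\eta)s}$. Then $\P(M_k\le-ks)\ge e^{-(1+\eta)ks}$ for all $k$.

Let $N_{n,k}$ count the particles of generation $n$ at or below $\alpha_n+(1-\eta)ks$. On $\{N_{n,k}\ge e^{(1+\eta)ks}\}$, the event $\{M_{n+k}\le\alpha_n-\eta ks\}$ has conditional probability at least $1-1/e$ given $\mathcal F_n$. For large $n$ and all $k$, we have $\alpha_n-\eta ks\le\alpha_{n+k}-\eta ks/2$. Proposition \ref{upper} therefore gives
\[
\P\big(N_{n,k}\ge e^{(1+\eta)ks}\big)\le Ce^{-\gamma\eta ks/2}.
\]
Outside an event of probability at most $Ce^{-cK}$, the particles above $\alpha_n+(1-\eta)Ks$ thus contribute to $Z_n(\varnothing)$ at most
\begin{equation}\label{far}
\sum_{k>K}e^{(1+\eta)ks-\beta(1-\eta)(k-1)s}\le Ce^{-cK}.
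\end{equation}
Here the constants depend on $\beta$.

Now apply Theorem \ref{main} with $d=0$ and $f_0(y)=te^{-\beta y}1_{\{y\le R\}}$. For fixed $R$, we have $\mathcal C(f)\to0$ as $t\to0$. So the truncated sums are tight, and by \eqref{far} so is $Z_n(\varnothing)$. For fixed $t>0$, we have $\mathcal C(f)\uparrow c_\beta t^{1/\beta}$ as $R\to\infty$, because
\[
\int_\R e^y\big(1-\exp\{-we^{-\beta y}\}\big)\,\d y=\Gamma(1-1/\beta)\,w^{1/\beta},\qquad w\ge0 .
\]
If $c_\beta$ were infinite, $\E e^{-tZ_n(\varnothing)}$ would tend to $\P(W_\infty=0)<1$ for every $t>0$, contradicting tightness. So $c_\beta<\infty$, and $\E e^{-tZ_n(\varnothing)}\to\E\exp\{-c_\beta t^{1/\beta}W_\infty\}$.

Given $\mathcal F_k$, the $Z_n(v)$ with $|v|=k$ are independent. Each is distributed as $e^{-\beta(V(v)+\alpha_n-\alpha_{n-k})}$ times a copy of $Z_{n-k}(\varnothing)$. This proves the theorem for $\mathcal F_k$-measurable $\xi$. Neither side changes if $k$ is increased and every particle inherits the number $t_v$ of its ancestor. So the theorem holds for all bounded $\xi$, by approximation.
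\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{S4}

We use two results on the boundary case. The first is due to Chen \cite[Theorem 1.1]{Chen}. If $X$ is centered with finite positive variance and $\E[W_1(\log_+W_1)^2]=\infty$, then $\sum_{|v|=k}V(v)e^{-V(v)}\to0$ a.s.

The second is a ballot estimate \cite[Lemma 3.1]{Mallein}. Let $S$ be a centered random walk with finite positive variance, and fix $B>0$. There is $C$ such that, whenever $\varphi(0)=0$ and $|\varphi(j)-\varphi(i)|\le B|j-i|^{1/4}$ for all $i,j\le k$,
\begin{equation}\label{mallein}
\bP\big(S_j\ge\varphi(j)-z\text{ for all }j\le k,\ S_k\le\varphi(k)-z+B\big)\le C(1+z)k^{-3/2},\qquad z>0.
\end{equation}

\paragraph{Step 1.} Let $Y$ be absolutely continuous with compact support. We show that there are numbers $y_n$ such that
\begin{equation}\label{compact}
\rho_n(y_n)>n\text{ for large }n,\qquad M_n-y_n\to\infty\text{ in probability}.
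\end{equation}
This property is invariant under the maps $V(u)\mapsto c_1V(u)+c_2|u|$ with $c_1>0$. Translate $Y$ so that its essential infimum is $0$. Then $\phi(\beta)\to-\infty$ and $\phi(\beta)/\beta\to0$ as $\beta\to\infty$, so $\phi(\beta)/\beta$ attains its minimum on $(0,\infty)$. We may therefore assume that $\phi(1)=\phi'(1)=0$. By the local limit theorem \cite{Stone65}, the first half of \eqref{compact} holds with $y_n=\frac32\log(n+1)+C$.

Let $\varphi(k):=\frac32\log\frac{n+1}{n+1-k}$. Count the particles which are the first on their ancestral line to go below $\varphi-z$. Since the steps are bounded, the parent of such a particle is within a bounded distance of this barrier. So \eqref{mallein} gives, for $z>0$,
\[
\P(M_n<\varphi(n)-z)\le C(1+z)\sum_{k=1}^ne^{\varphi(k)-z}k^{-3/2}\le C(1+z)e^{-z}.
\]
In the boundary case $W_k\to0$ a.s.\ \cite{Lyons}, and hence $M_k\to\infty$. For fixed $x$, a.s.\ for all large $k$, we obtain
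\[
\limsup_{n\to\infty}\P(M_n\le y_n+x\mid\mathcal F_k)\le C_x\sum_{|v|=k}(1+V(v))e^{-V(v)}.
\]
Since $c\nu\le W_1\le C\nu$, Chen's theorem shows that the right side tends to $0$ a.s. This proves \eqref{compact}.

\paragraph{Step 2.} For a displacement law $\pi$, put $\Theta(\pi):=\phi(1)-\phi'(1-)$. Let $\pi_0$ be uniform on a short interval $[0,\eps]$, so that $\Theta(\pi_0)>0$. We construct absolutely continuous, compactly supported laws $\pi_i$ by induction.

Given $\pi_i$, Step 1 provides $n_i>i$ and $z_i$ such that, under $\pi_i$,
\begin{equation}\label{strict}
\rho_{n_i}(z_i)>n_i,\qquad\P(M_{n_i}\le z_i+i)<2^{-i}.
\end{equation}
As $\E\nu<\infty$, both left sides are continuous in the displacement law for the total variation distance. So \eqref{strict} holds in a neighbourhood of $\pi_i$. Set
\[
\pi_{i+1}:=(1-p_i)\pi_i+p_i\,\mathrm{Unif}[-s_i-1,-s_i],\qquad p_i:=s_i^{-3}e^{-s_i}.
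\]
As $s_i\to\infty$, both the total variation of $\pi_{i+1}-\pi_i$ and $\int(1+|y|)e^{-y}|\pi_{i+1}-\pi_i|(\d y)$ tend to $0$. Let the $s_i$ grow fast enough. Then $\pi_i$ converges to an absolutely continuous law $\pi$ which satisfies \eqref{strict} for all $i$, and for which $\int(1+|y|)e^{-y}\pi(\d y)<\infty$ and $\Theta(\pi)>0$.

Since $\pi([-s_i-1,-s_i])\ge p_i/2$ for large $i$, we have $\phi=\infty$ on $(1,\infty)$. Translating $\pi$ by $\phi(1)$ gives a law satisfying \eqref{H} with $m=\Theta(\pi)$, and it does not change $M_n-\alpha_n$ for large $n$. By \eqref{strict}, $\P(M_{n_i}\le\alpha_{n_i}+i)\to0$. On the other hand, \eqref{limit} would give $\P(M_n\le\alpha_n)\to1-\E e^{-C^*W_\infty}>0$. \qed

\section{Proof of Proposition \ref{key}}\label{S5}

Translating all the $f_i$ by the same amount, we may assume that they vanish on $(0,\infty)$.

\paragraph{Step 1: reduction to a lower bound.} Put
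\[
\Psi^1_n(y):=1-e^{-F_n(y)},\qquad\Psi_n^2(y):=\sum_{i=0}^d1_{\{M_{n-i}+y\le0\}}-\Psi_n^1(y).
\]
Both take values in $[0,d+1]$. Both depend only on the particles of generations $n-d,\dots,n$ with $V(u)+y\le0$, and vanish if there is none. For $\iota=1,2$, let $\psi^\iota_n(y):=\E\Psi^\iota_n(y)$. By Fubini's theorem and bounded convergence, $\psi_n^\iota$ is continuous a.e.

Let $\mathcal C_\iota:=\sum_j\int e^y\psi_j^\iota(y)\,\d y$. Then $\mathcal C_1=\mathcal C(f)$ and $\mathcal C_1+\mathcal C_2=(d+1)C^*<\infty$. By \eqref{uppertail}, whenever $x_n\to x$,
\[
\limsup_{n\to\infty}\,(\psi_n^1+\psi_n^2)(-\alpha_n-x_n)\le(\mathcal C_1+\mathcal C_2)e^x .
\]
It therefore suffices to prove, for $\iota=1,2$ and all sufficiently negative $x$, that
\begin{equation}\label{goal}
\liminf_{n\to\infty}\psi_n^\iota(-\alpha_n-x_n)\ge(\mathcal C_\iota-\eps)e^x .
\end{equation}
We fix $\iota$ and write $\psi_n$ for $\psi^\iota_n$.

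\paragraph{Step 2: founders.} Fix $J,T,A\ge1$ and $x<-2A-T$, and let $n$ be large. For $l=n-j$ with $0\le j\le J$, define
\[
\mathcal A_l:=\mathcal B_l(A)\cap\{S_l\le\alpha_l+x+T\}
\]
in case (A). In case (B), use $\mathcal B_l'(A)$ in place of $\mathcal B_l(A)$. A particle $u$ of one of these generations is a \emph{founder} if $\omega(u)\in\mathcal A_{|u|}$. A founder lies strictly below the barrier $g-A$, and its strict ancestors do not. So distinct founders have disjoint subtrees.

Call a particle \emph{visible} if its generation is in $[n-d,n]$ and its position is at most $\alpha_n+x_n$. No strict ancestor of a founder is visible. Call a founder \emph{isolated} if the sibling subtrees recorded in its word contain no visible particle. This property depends only on the word, and it implies that every visible particle lies in the subtree of that founder.

If there is a visible particle, there is thus at most one isolated founder. The subtree of a particle is independent of its word, so
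\begin{equation}\label{lower}
\psi_n(-\alpha_n-x_n)\ge\sum_{j=0}^J\Big(\int_{\mathcal A_{n-j}}\psi_j(S_{n-j}-\alpha_n-x_n)\,\d\mu_{n-j}-(d+1)R_{n,j}\Big),
\end{equation}
where $R_{n,j}:=\mu_{n-j}(\mathcal A_{n-j},\text{ not isolated})$.

Consider the image of $e^{-x}\mu_l(\,\cdot\cap\mathcal A_l)$ under $S_l-\alpha_n-x_n$. By Lemma \ref{ballot}(i), it is dominated by the image of $e^{-x}l^{-1}\mu_l(\,\cdot\cap\{S_l\le\alpha_l+x+T\})$. By Lemma \ref{centering}(i), the latter converges weakly to $e^y1_{\{y\le T\}}\d y$.

The difference of their total masses has upper limit at most $\eps'(A)e^T$, where $\eps'(A)$ does not depend on $x$ and tends to $0$ as $A\to\infty$. This follows from Lemma \ref{ballot}(ii) in case (A), and from \eqref{linear} and Theorem \ref{expansion} in case (B). Hence
\begin{equation}\label{mainterm}
\liminf_{n\to\infty}e^{-x}\int_{\mathcal A_l}\psi_j(S_l-\alpha_n-x_n)\,\d\mu_l\ge\int_{-\infty}^Te^y\psi_j(y)\,\d y-(d+1)\eps'(A)e^T .
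\end{equation}

\paragraph{Step 3: most founders are isolated.} Condition on $S_1,\dots,S_l$, and let $0\le k<l$. Take $\gamma$ from Proposition \ref{upper}. A given sibling in letter $k+1$ has a visible particle in its subtree with probability at most
\[
\sum_{0\le i\le d\wedge(n-k-1)}e^{\gamma(\alpha_n+x_n-S_k)}\,\E e^{-\gamma Y}\,\E e^{-\gamma M_{n-i-k-1}}\le C_2e^{-\gamma(G_{l,k}+|x|)} .
\]
Here we used that $(\alpha_k)$ has bounded increments. The constant $C_2\ge1$ depends on $d$ and $J$, but not on $x$.

Let $\mathbf e$ be a standard exponential variable independent of $\hat\nu$, and put $\Xi:=(\log(C_2\hat\nu)+\mathbf e)/\gamma$. The probability that some sibling in letter $k+1$ has a visible particle in its subtree is at most
\[
\E\big[1\wedge C_2\hat\nu e^{-\gamma(G_{l,k}+|x|)}\big]=\P(\Xi\ge t)\big|_{t=G_{l,k}+|x|}.
\]
Choose $B=B(A)>0$ such that $G_{l,k}\ge-B$ on $\mathcal A_l$. Summing over $k$ gives
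\[
R_{n,j}\le\E\Big[1_{\{\Xi+B\ge|x|\}}\int_{\mathcal A_l}\#\{0\le k<l:G_{l,k}\le\Xi+B+1\}\,\d\mu_l\Big].
\]

In case (A), apply Lemma \ref{green} with $x+T$ in place of $x$ and $h=\Xi+B+1$. On the event in the indicator, the integral is at most $C_Ae^{x+T}(\Xi+B+1)^2$. Moreover $\E\Xi^2<\infty$ by (A).

In case (B), on $\mathcal A_l$ we have $G_{l,k}\ge mk/2-A-\alpha_k-C_0\ge mk/4-C_A$. Also $\mu_l(\mathcal A_l)\le2e^{x+T}$. So the integral is at most $C_Ae^{x+T}(\Xi+B+1)$, and $\E\Xi<\infty$ by (B).

In both cases, dominated convergence gives
\begin{equation}\label{error}
\limsup_{n\to\infty}e^{-x}R_{n,j}\le\delta_{J,T,A}(x),\qquad\text{where }\lim_{x\to-\infty}\delta_{J,T,A}(x)=0 .
\end{equation}

To conclude, choose $J$ and $T$ with $\sum_{j\le J}\int_{-\infty}^Te^y\psi_j(y)\,\d y\ge\mathcal C_\iota-\eps/3$. Then choose $A$ with $(J+1)(d+1)\eps'(A)e^T\le\eps/3$. Finally choose $x_\eps<-2A-T$ such that $(J+1)(d+1)\delta_{J,T,A}(x)\le\eps/3$ for $x\le x_\eps$. Now \eqref{lower}, \eqref{mainterm} and \eqref{error} give \eqref{goal}. \qed

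\small
\begin{thebibliography}{99}
\bibitem{AR} Addario-Berry, L. and Reed, B.: Minima in branching random walks. \emph{Ann. Probab.} \textbf{37} (2009) 1044--1079.
\bibitem{Aidekon} A\"id\'ekon, E.: Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} \textbf{41} (2013) 1362--1426.
\bibitem{BHM} Barral, J., Hu, Y. and Madaule, T.: The minimum of a branching random walk outside the boundary case. \emph{Bernoulli} \textbf{24} (2018) 801--841. arXiv:1406.6971.
\bibitem{BRV} Barral, J., Rhodes, R. and Vargas, V.: Limiting laws of supercritical branching random walks. \emph{C. R. Math. Acad. Sci. Paris} \textbf{350} (2012) 535--538.
\bibitem{Biggins} Biggins, J. D.: The first- and last-birth problems for a multitype age-dependent branching process. \emph{Adv. in Appl. Probab.} \textbf{8} (1976) 446--459.
\bibitem{Chen} Chen, X.: A necessary and sufficient condition for the nontrivial limit of the derivative martingale in a branching random walk. \emph{Adv. in Appl. Probab.} \textbf{47} (2015) 741--760.
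\bibitem{CH} Chen, X. and Hou, H.: Minimum and extremal process for a branching random walk outside the boundary case. arXiv:2601.07129.
\bibitem{CNW} Chover, J., Ney, P. and Wainger, S.: Functions of probability measures. \emph{J. Analyse Math.} \textbf{26} (1973) 255--302.
\bibitem{DZ} Dembo, A. and Zeitouni, O.: \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
\bibitem{Erdos} Erd\H os, P.: On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} \textbf{51} (1945) 898--902.
\bibitem{Hammersley} Hammersley, J. M.: Postulates for subadditive processes. \emph{Ann. Probab.} \textbf{2} (1974) 652--680.
\bibitem{HuShi} Hu, Y. and Shi, Z.: Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. \emph{Ann. Probab.} \textbf{37} (2009) 742--789.
\bibitem{Kingman} Kingman, J. F. C.: The first birth problem for an age-dependent branching process. \emph{Ann. Probab.} \textbf{3} (1975) 790--801.
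\bibitem{Lothaire} Lothaire, M.: \emph{Combinatorics on Words}. Addison-Wesley, 1983.
\bibitem{Lyons} Lyons, R.: A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, 217--221. Springer, 1997.
\bibitem{Madaule} Madaule, T.: Convergence in law for the branching random walk seen from its tip. \emph{J. Theoret. Probab.} \textbf{30} (2017) 27--63.
\bibitem{Mallein} Mallein, B.: Asymptotic of the maximal displacement in a branching random walk. \emph{Graduate J. Math.} \textbf{1} (2016) 92--104. arXiv:1605.08292.
\bibitem{McD} McDiarmid, C.: Minimal positions in a branching random walk. \emph{Ann. Appl. Probab.} \textbf{5} (1995) 128--139.
\bibitem{Nagaev} Nagaev, A. V.: Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold. I, II. \emph{Theory Probab. Appl.} \textbf{14} (1969) 51--64, 193--208.
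\bibitem{Spitzer} Spitzer, F.: A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} \textbf{82} (1956) 323--339.
\bibitem{Stone65} Stone, C.: A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} \textbf{36} (1965) 546--551.
\bibitem{Stone66} Stone, C.: Ratio limit theorems for random walks on groups. \emph{Trans. Amer. Math. Soc.} \textbf{125} (1966) 86--100.
\end{thebibliography}
\end{document}
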